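# Homogeneity of colorings by reals with a large shrinking number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle and Fuchino proved the consistency of $\mathfrak{do}=\aleph_1$ with $\mathfrak b^*=\mathfrak c=\aleph_2$. Their principles HP and IP fail at $\aleph_2$ in that model, and they asked whether this is unavoidable. We show that their strongest nontrivial principle, $\mathrm{IP}(\aleph_2,\aleph_1)$, is consistent with $\mathfrak b^*=\mathfrak c$ arbitrarily large. The proof rests on a new forcing theorem for HP and IP, in which generic embeddings of Boolean algebras replace side-by-side products. We also show that $\mathrm{HP}(\aleph_2)$ does not imply $\mathrm{IP}(\aleph_2,\aleph_2)$ and does not follow from the weak Freese–Nation property. Altogether we solve five of the six problems in their paper.

## 1. Introduction

Throughout, $\kappa$ is a regular uncountable cardinal. It is *$\aleph_0$-inaccessible* if $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$. We write $((X_0,\dots,X_{k-1}))$ for the set of injective tuples in $\prod_{i<k}X_i$, and use $((X))^k$ and $((X))^{<\omega}$ similarly. *Projective* means definable over $H(\aleph_1)$ with parameters. Brendle and Fuchino [BF] study the following principles.

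**HP($\kappa$).** For every $f:\kappa\to\mathcal P(\omega)$ and every projective $A\subseteq((\mathcal P(\omega)))^{<\omega}$, one of the following holds.

- (h0) For some stationary $S\subseteq\kappa$, every nonempty tuple in $((f[S]))^{<\omega}$ is in $A$.
- (h1) For some $k\ge1$ and stationary $S_0,\dots,S_{k-1}$, the set $((f[S_0],\dots,f[S_{k-1}]))$ is disjoint from $A$.

**IP($\kappa,\mu$).** For every $f:\kappa\to\mathcal P(\omega)$ and every projective $g:((\mathcal P(\omega)))^{<\omega}\to\mathcal P(\omega)$, one of the following holds.

- (i0) For some stationary $S$ and every $k$, $g$ takes fewer than $\mu$ values on $((f[S]))^k$.
- (i1) For some $k\ge1$ and stationary $S_0,\dots,S_{k-1}$, we have $g(\bar x)\neq g(\bar y)$ whenever $\bar x,\bar y\in((f[S_0],\dots,f[S_{k-1}]))$ differ in every coordinate.

By [BF, §2],
$$\mathrm{IP}(\kappa,\aleph_1)\Rightarrow\mathrm{IP}(\kappa,\kappa)\Rightarrow\mathrm{HP}(\kappa)\Rightarrow \mathrm C^s(\kappa),$$
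where $\mathrm C^s(\kappa)$ is the principle of Juhász, Soukup and Szentmiklóssy [JSS]. All four hold when $\kappa>\mathfrak c$.

The *shrinking number* $\mathfrak b^*$ of [EKY] is the least $\theta$ such that every unbounded subset of $(\omega^\omega,\le^*)$ has an unbounded subset of size at most $\theta$. The cardinal $\mathfrak{do}$ is the supremum of the cofinalities of the well-orders obtained by restricting projective relations to arbitrary sets of reals. $\mathrm{HP}(\aleph_2)$ implies $\mathfrak{do}=\aleph_1$ [BF, Corollary 3.9].

WFN says that there is $\Phi:\mathcal P(\omega)\to[\mathcal P(\omega)]^{\le\aleph_0}$ such that whenever $x\subseteq y$, some $r\in\Phi(x)\cap\Phi(y)$ satisfies $x\subseteq r\subseteq y$. It implies $\mathfrak b^*=\aleph_1$ [FGS] and, by a theorem of Shelah, $\mathrm C^s(\aleph_2)$ (see [BF]).

### Previous results

The paper [BF] has two main constructions.

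1. Homogeneous products of small posets force instances of IP (Theorem 4.3 and Corollary 4.8). In particular, under CH, a finite support product of copies of a productively ccc poset of size $\aleph_1$ forces $\mathrm{IP}(\aleph_2,\aleph_1)$. These finite support models all satisfy $\mathfrak b^*=\aleph_1$ (see Lemma 7.1).
2. It is consistent that $\mathfrak{do}=\aleph_1$ and $\mathfrak b^*=\mathfrak c=\aleph_2$ (Theorem 6.4, refining [BL]). The ground model satisfies CH and an auxiliary principle (A), which is forced separately. In the extension $\mathrm C^s(\aleph_2)$ fails.

Problem 3 of [BF] asks whether $\mathrm{HP}(\aleph_2)$, or even $\mathrm C^s(\aleph_2)$, implies $\mathfrak b^*=\aleph_1$.

Juhász and Kunen [JK] obtained $\mathrm C^s(\aleph_2)$ with $\mathfrak{do}>\aleph_1$. Golshani and Shelah [GS] later separated several variants of $\mathrm C^s$. To our knowledge, result 2 has not been improved and the six problems of [BF] have remained open.

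### New results

Our main theorem strengthens result 2 in two ways. It replaces $\mathfrak{do}=\aleph_1$ by the full conclusion of result 1, and it makes $\mathfrak b^*$ arbitrarily large.

**Theorem A.** *Assume CH, and let $\lambda=\lambda^{\aleph_0}\ge\aleph_2$. There is a cofinality-preserving forcing extension in which $\mathfrak b^*=\mathfrak c=\lambda$ and $\mathrm{IP}(\kappa,\aleph_1)$ holds for every $\kappa$ that is $\aleph_0$-inaccessible in the ground model. In particular, $\mathrm{IP}(\aleph_2,\aleph_1)$, $\mathrm{HP}(\aleph_2)$, $\mathrm C^s(\aleph_2)$ and $\mathfrak{do}=\aleph_1$ hold there. The forcing is ccc if $\lambda\le2^{\aleph_1}$.*

This answers Problem 3 negatively. Over GCH the range of $\kappa$ is best possible for $\kappa\le\mathfrak c$ (Proposition 4.3).

**Theorem B** (Problem 4). *If $\mu=\mu^{<\mu}$ is uncountable and $\kappa=\mu^+$, then some ccc poset forces $\mathrm{HP}(\kappa)+\neg\mathrm{IP}(\kappa,\kappa)$. Under CH this applies to $\kappa=\aleph_2$.*

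**Theorem C** (Problem 2). *Some ccc extension of $L$ satisfies WFN and $\mathfrak{do}=\mathfrak c=\aleph_2$. Hence WFN implies neither $\mathrm{HP}(\aleph_2)$ nor $\mathfrak{do}=\aleph_1$.*

**Theorem D** (Problems 5 and 6). *Assume CH.*

(a) *Some ccc poset forces $\mathrm{IP}(\aleph_2,\aleph_1)+\mathfrak b^*=\aleph_1<\mathfrak d+\neg\mathrm{WFN}$.*

(b) *The principle (A) holds.*

A model as in D(a) was obtained in [BF] from Chang's conjecture for $\aleph_\omega$. We do not settle Problem 1, which asks whether HP or IP at $\aleph_2$ implies $\mathfrak a=\aleph_1$.

Put $E_\kappa=\{\alpha<\kappa:\operatorname{cf}\alpha>\omega\}$. We use the stationary $\Delta$-system lemma [BF, Theorem 4.1]: if $\kappa$ is $\aleph_0$-inaccessible, any sequence of countable sets indexed by a stationary subset of $E_\kappa$ forms a $\Delta$-system on a stationary set. To *thin out* a stationary set is to pass to a stationary subset.

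## 2. Generic embeddings of Boolean algebras

The following poset is a version of the familiar posets that embed a structure modulo finite; compare [BFZ] and Farah's $\mathcal H_E$ [F].

Let $B$ be a nontrivial Boolean algebra, and write $a^1=a$ and $a^0=-a$. A *pattern* on a finite $F\subseteq B$ is a function $v:F\to2$. It is *consistent* if $\bigwedge_{a\in F}a^{v(a)}\ne0$. A consistent pattern has consistent restrictions, and it extends consistently to any larger finite set.

A condition $p\in Q=Q(B)$ consists of a height $n_p<\omega$, a finite set $F_p\subseteq B$, and a matrix $p:n_p\times F_p\to2$. We put $q\le p$ if:

- $n_q\ge n_p$, $F_q\supseteq F_p$, and the matrix $q$ extends $p$;
- the row $q(k,\cdot)$ is consistent on $F_p$ whenever $n_p\le k<n_q$.

For any subset $J\subseteq B$, let $Q_J=\{p:F_p\subseteq J\}$. Let $p|J$ be the restriction of $p$ to the columns in $J$, with the same height. Restriction preserves the order, and $p\le p|J$.

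**Lemma 2.1.** *If $H=F_p\cap F_r$ and $r|H\le p|H$, then $p$ and $r$ are compatible. Consequently $Q$ is ccc, and each $Q_J$ is a complete suborder of $Q$.*

*Proof.* Add the columns in $F_p\setminus H$ to $r$ as follows. Below $n_p$, copy $p$. For $n_p\le k<n_r$, extend the consistent pattern $r(k,\cdot)|H$ consistently to $F_p$. The result extends both $p$ and $r$.

The ccc now follows from the $\Delta$-system lemma. Also, every extension of $p|J$ in $Q_J$ is compatible with $p$, which gives completeness. ∎

A generic filter $G$ yields a matrix $\sigma_G:\omega\times B\to2$, and
$$p\in G\iff \sigma_G\text{ extends }p\text{ and all its rows }k\ge n_p\text{ are consistent on }F_p.\tag{1}$$
For the implication from right to left, note that any $q\in G$ with $n_q\ge n_p$ and $F_q\supseteq F_p$ extends $p$. Thus $G_J=G\cap Q_J$ is determined by the columns of $\sigma_G$ in $J$.

Put $e(a)=\{k:\sigma_G(k,a)=1\}$. Almost all rows are consistent on any given finite set, and by density $e(a)$ is infinite for $a\ne0$. So $e$ induces an embedding of $B$ into $\mathcal P(\omega)/\mathrm{fin}$.

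Names for reals will always be nice names. Each is therefore a $Q_J$-name for some countable $J$.

Flipping the entries in a finite set $Z\subseteq\omega\times B$ is an automorphism of the dense set $\{p:Z\subseteq n_p\times F_p\}$. Hence any finite change of $\sigma_G$ is the matrix of a generic filter $G'$ with $V[G']=V[G]$. We call $G'$ a *finite modification* of $G$.

**Lemma 2.2.** *Let $J\subseteq B$.*

(a) *If $p|J\in G$, then some finite modification $G'$ satisfies $p\in G'$ and $G'_J=G_J$.*

(b) *If $p$ forces a statement whose parameters are $Q_J$-names, then so does $p|J$.*

(c) *A subset of $\omega$ definable in $V[G]$ from reals of $V[G_J]$ belongs to $V[G_J]$.*

*Proof.* (a) Choose $N\ge n_p$ such that all rows from $N$ on are consistent on $F_p$. We change only entries in $N\times(F_p\setminus J)$. Below $n_p$, copy $p$. Each row in $[n_p,N)$ is consistent on $F_p\cap J$, so it can be made consistent on $F_p$. Now apply (1).

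Part (b) follows from (a). By (b), a set as in (c) consists of those $n$ for which some member of $G_J$ forces the defining formula. ∎

**Lemma 2.3.** *Let $J,J'$ be subalgebras of $B$ and let $\Delta=J\cap J'$. Suppose some isomorphism $\pi:J\to J'$ fixes $\Delta$ pointwise. Then every $y\subseteq\omega$ in $V[G_J]\cap V[G_{J'}]$ belongs to $V[G_\Delta]$.*

*Proof.* Take a $Q_J$-name $\dot x$ and a $Q_{J'}$-name $\dot x'$ for $y$, and take $p\in G$ forcing $\dot x=\dot x'$. By Lemma 2.2(b) we may assume $F_p\subseteq J\cup J'$. Extending $p$ within $G$, we may assume $F_p=F\cup F'$, where $F$ is a finite subalgebra of $J$ and $F'=\pi[F]$. Since $\pi$ fixes $\Delta$,
$$H:=F\cap F'=F\cap J'=F'\cap J.$$

*Claim.* If $G'$ is a finite modification of $G$ with $p\in G'$ and $G'_\Delta=G_\Delta$, then $\dot x^{G'}=y$.

Call a finite modification a *move* if it keeps $p$ in the filter and either changes no column in $J$ or changes no column in $J'$. A move preserves the common value of $\dot x$ and $\dot x'$. So it suffices to connect $G$ to $G'$ by finitely many moves. Changing one entry in a column outside $F_p\cup\Delta$ is a move. It remains to change the pattern on $F_p$ in a single row $k\ge n_p$.

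Form the bipartite graph between the atoms of $F$ and the atoms of $F'$, joining $c$ to $c'$ when $c\wedge c'\ne0$. Its edges correspond to the consistent patterns on $F_p$. In any connected component, the join of the $F$-atoms equals the join of the $F'$-atoms, so this join lies in $H$. Hence two edges inducing the same pattern on $H$ lie in the same component. This applies to the $k$-th rows of $G$ and $G'$.

Passing from an edge to an adjacent edge changes only columns in $F'\setminus F$, or only columns in $F\setminus F'$. These sets miss $J$ and $J'$ respectively, so each such step is a move. This proves the claim.

By the claim and Lemma 2.2(a),
$$y=\{n:\exists r\le p\ (r|\Delta\in G_\Delta\text{ and }r\Vdash n\in\dot x)\}.$$
So $y\in V[G_\Delta]$. ∎

Let $\widehat B=B^\omega/\mathrm{fin}$, and identify $B$ with the subalgebra of constant sequences. A *partial isomorphism* is a bijection between countable subsets of $\widehat B$ that extends to an isomorphism of the subalgebras they generate.

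The algebra $\widehat B$ is atomless. It is $\aleph_1$-saturated, as is every reduced power modulo the Fréchet filter in a countable language [JO]. Atomless Boolean algebras have quantifier elimination. Hence every partial isomorphism extends to any countable superset of its domain.

A partial isomorphism $\pi:J\to J'$ induces an isomorphism $Q_J\to Q_{J'}$, and so it acts on $Q_J$-names.

**Lemma 2.4.** *Force with $Q(\widehat B)$. Let $\pi:J\to J'$ be a partial isomorphism, $p\in Q_J$, and $\dot{\bar x}$ a tuple of $Q_J$-names for reals. For every formula $\varphi$ of second-order arithmetic, if $p\Vdash\varphi(\dot{\bar x})$ then $\pi p\Vdash\varphi(\pi\dot{\bar x})$.*

*Proof.* We induct on $\varphi$, for all $\pi$ at once. The atomic case follows from Lemma 2.1. Conjunctions and universal number quantifiers are immediate.

Suppose $p\Vdash\neg\psi(\dot{\bar x})$ but some $q\le\pi p$ forces $\psi(\pi\dot{\bar x})$. Extend $\pi^{-1}$ to cover $F_q$. By induction, $\pi^{-1}q\le p$ forces $\psi(\dot{\bar x})$, a contradiction.

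If $p\Vdash\exists y\,\psi(y,\dot{\bar x})$, choose a name for a witness. Extend $\pi$ to its countable support and apply the induction hypothesis. ∎

## 3. A forcing theorem for HP and IP

Fix an $\aleph_0$-inaccessible $\kappa$. An *array* in $B$ is a sequence $\langle a_\alpha:\alpha\in S\rangle$, where $S\subseteq E_\kappa$ is stationary and each $a_\alpha$ maps $\omega$ into $B$. The *type* of a tuple $\bar\alpha\in S^k$ is the set of Boolean equations satisfied by $\langle a_{\alpha_i}(n):i<k,\ n<\omega\rangle$.

**Definition.** $B$ has property $(\mathrm R_\kappa)$ if for every array on $S$ there is a stationary $S'\subseteq S$ as follows. For every $k\ge1$ and $\bar\alpha\in((S'))^k$ there are stationary $S_0,\dots,S_{k-1}\subseteq S$ such that:

- (R1) every $\bar\beta\in((S_0,\dots,S_{k-1}))$ has the same type as $\bar\alpha$;
- (R2) whenever $\bigwedge_{i<k}a_{\alpha_i}(n_i)=0$, there are $r_i\in B$ with $\bigwedge_{i<k}r_i=0$ and $a_\beta(n_i)\le r_i$ for all $i<k$ and $\beta\in S_i$.

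$B$ has property $(\mathrm I_\kappa)$ if for every array on $S$ there is a stationary $S'\subseteq S$ in which any two injective tuples of the same length have the same type.

**Theorem 3.1.** *If $B$ has $(\mathrm R_\kappa)$, then $Q(\widehat B)$ forces $\mathrm{HP}(\kappa)$. If $B$ also has $(\mathrm I_\kappa)$, then $Q(\widehat B)$ forces $\mathrm{IP}(\kappa,\aleph_1)$.*

*Proof.* Both properties pass from $B$ to $\widehat B$. Given an array in $\widehat B$, choose representatives $\langle a_\alpha(n,j):j<\omega\rangle$ of its entries, and regard them as an array in $B$ indexed by pairs $(n,j)$. An equation holds in $\widehat B$ exactly when it holds for almost all $j$, so equality of types transfers. The elements $r_i$ in (R2) are chosen separately for each sufficiently large $j$.

Let $G$ be $Q(\widehat B)$-generic. Consider $f:\kappa\to\mathcal P(\omega)$ and a real parameter $z$ in $V[G]$, and a stationary $S\subseteq E_\kappa$ in $V$.

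**Normalization.** In $V$, choose names $\dot x_\alpha$ for $f(\alpha)$ and $\dot z$ for $z$. Choose countable subalgebras $J_\alpha=\{a_\alpha(n):n<\omega\}$ such that $\dot x_\alpha$ and $\dot z$ are $Q_{J_\alpha}$-names. Since $2^{\aleph_0}<\kappa$, we can thin out $S$ so that:

- the $J_\alpha$, $\alpha\in S$, form a $\Delta$-system with root $\Delta$;
- $a_\alpha(n)\mapsto a_\beta(n)$ defines an isomorphism $\pi_{\alpha\beta}:J_\alpha\to J_\beta$ that fixes $\Delta$ pointwise and sends $\dot x_\alpha$ to $\dot x_\beta$.

In particular, $\dot z$ is a $Q_\Delta$-name. We write $\dot x_{\bar\alpha}$ and $f(\bar\alpha)$ for the tuples corresponding to $\bar\alpha$.

**Proof of HP.** We show that the stationary sets in (h0) or (h1) can be found inside the given $S$.

Let $A$ be defined by $\varphi(\cdot,z)$, and take $S'\subseteq S$ from $(\mathrm R_\kappa)$. By the ccc, $S'$ remains stationary. If it does not witness (h0), there are $\bar\alpha\in((S'))^k$ and $q\in G$ with
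$$q\Vdash\neg\varphi(\dot x_{\bar\alpha},\dot z).$$
By Lemma 2.2(b), and after extending $q$ within $G$, we may assume $F_q=\bigcup_{i<k}F_i$, where $F_i$ is a finite subalgebra of $J_{\alpha_i}$. Take $S_0,\dots,S_{k-1}$ satisfying (R1) and (R2). For $\beta\in S_i$ put $F_{i,\beta}=\pi_{\alpha_i\beta}[F_i]$.

For each choice of atoms $c_i$ of $F_i$ with $\bigwedge_ic_i=0$, use (R2) to fix elements $r_i$ with $\bigwedge_ir_i=0$ and $\pi_{\alpha_i\beta}(c_i)\le r_i$ for all $\beta\in S_i$. Let $R$ be a finite set containing all these elements and $F_q\cap\Delta$. Then for every $\bar\beta\in((S_0,\dots,S_{k-1}))$:
$$\text{a pattern consistent on each }R\cup F_{i,\beta_i}\text{ is consistent on }\textstyle\bigcup_iF_{i,\beta_i}.\tag{2}$$

To see this, note that such a pattern selects an atom $\pi_{\alpha_i\beta_i}(c_i)$ of each $F_{i,\beta_i}$. If these atoms had meet $0$, then $\bigwedge_ic_i=0$ by (R1). The pattern would then give value $1$ to each of the corresponding $r_i$, contradicting its consistency on $R$.

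Choose $q^*\le q$ in $G$ with $R\subseteq F_{q^*}$. Put $p=q^*|R$, and replace $q$ by $q^*|F_q$. The sets $F_{i,\beta}\setminus\Delta$, $\beta\in S_i$, are pairwise disjoint, and $F_{i,\beta}\cap\Delta=F_i\cap\Delta\subseteq R$. After deleting finitely many points from each $S_i$, we therefore have $F_{i,\beta}\cap R=F_i\cap\Delta$. So
$$q_{i,\beta}=p\cup\pi_{\alpha_i\beta}(q|F_i)$$
is a condition of height $n_q$ with set of columns $R\cup F_{i,\beta}$.

The condition $p$ forces that $T_i=\{\beta\in S_i:q_{i,\beta}\in G\}$ is stationary. Indeed, given $p'\le p$ and a ground-model club $C$, choose $\beta\in S_i\cap C$ with $F_{i,\beta}\setminus R$ disjoint from $F_{p'}$. By Lemma 2.1, $p'$ and $q_{i,\beta}$ are compatible. This suffices, since every club of the extension contains a ground-model club.

Now let $\bar\beta\in((T_0,\dots,T_{k-1}))$. By (R1), $\pi=\bigcup_i\pi_{\alpha_i\beta_i}$ is a partial isomorphism. By (1) and (2), $\pi q\in G$. By Lemma 2.4, $\pi q\Vdash\neg\varphi(\dot x_{\bar\beta},\dot z)$. So the $T_i$ witness (h1).

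**Proof of IP.** Let $\varphi(\bar x,y,z)$ define the relation $g(\bar x)=y$. Normalize as above, and use $(\mathrm I_\kappa)$ to thin out $S$ so that injective tuples of equal length have equal type.

*Claim.* There is a countable set $Z\in V[G]$ containing every $y$ such that $y=g(f(\bar\beta))=g(f(\bar\gamma))$ for some $k\geq1$ and disjoint $\bar\beta,\bar\gamma\in((S))^k$.

It suffices to treat one $k$. Let $J_{\bar\beta}$ be the algebra generated by $\bigcup_iJ_{\beta_i}$. Equality of types gives natural isomorphisms $\pi_{\bar\beta\bar\gamma}:J_{\bar\beta}\to J_{\bar\gamma}$. Let $\Delta_k$ consist of the values of those Boolean terms $t$ for which $t(a_{\bar\beta})$ does not depend on $\bar\beta\in((S))^k$. All the natural isomorphisms fix $\Delta_k$ pointwise.

If $\bar\beta$ and $\bar\gamma$ are disjoint, then $J_{\bar\beta}\cap J_{\bar\gamma}=\Delta_k$. For if $t(a_{\bar\beta})=t'(a_{\bar\gamma})$, the same equation holds for every disjoint pair of tuples. Any two tuples are both disjoint from some third tuple, so the value of $t$ is constant.

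Fix $\bar\alpha\in((S))^k$. Let $D$ be the set of $p\in Q_{J_{\bar\alpha}}$ that force $\varphi(\dot x_{\bar\alpha},\dot y,\dot z)$ for some $Q_{\Delta_k}$-name $\dot y$. For each $p\in D$ choose one such name $\dot y_p$. The set $D$ is countable.

Let $y,\bar\beta,\bar\gamma$ be as in the claim. By Lemmas 2.2(c) and 2.3, $y$ has a $Q_{\Delta_k}$-name $\dot y$. By Lemma 2.2(b), some $q\in G_{J_{\bar\beta}}$ forces $\varphi(\dot x_{\bar\beta},\dot y,\dot z)$. Lemma 2.4 shows that $p=\pi_{\bar\beta\bar\alpha}q$ belongs to $D$. Applied in the other direction, it shows that $q\Vdash\varphi(\dot x_{\bar\beta},\dot y_p,\dot z)$. Hence $y\in\{\dot y_p^G:p\in D\}$, which proves the claim.

Apply the first part of the theorem, inside $S$, to the projective set $A=\{\bar x:g(\bar x)\in Z\}$. If (h0) holds, then (i0) holds with $\mu=\aleph_1$. If (h1) holds, use Solovay's splitting theorem to shrink its finitely many stationary sets to pairwise disjoint ones. Two tuples from the resulting product that differ in every coordinate come from disjoint tuples of ordinals. Their $g$-values lie outside $Z$, so they are distinct by the claim. This gives (i1). ∎

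In both applications, (R2) will follow from the next observation.

**Lemma 3.2.** *Suppose $\bar\alpha,S_0,\dots,S_{k-1}$ satisfy (R1). Suppose that for all $n_0,\dots,n_{k-1}$ there are $c_i\in B$ and pairwise disjoint $z_i\in B$ such that $a_\beta(n_i)-z_i=c_i-z_i$ for all $i<k$ and $\beta\in S_i$. Then (R2) holds.*

*Proof.* Suppose $\bigwedge_ia_{\alpha_i}(n_i)=0$. Enlarge $z_0$ so that $\bigvee_iz_i=1$, and put
$$r_i=(c_i-z_i)\vee\Big(z_i-\bigwedge_{l\ne i}c_l\Big).$$
Below $z_i$, each $r_l$ with $l\ne i$ agrees with $c_l$. Hence $\bigwedge_lr_l=0$.

Given $\beta\in S_i$, complete it to a tuple $\bar\beta\in((S_0,\dots,S_{k-1}))$. By (R1), $\bigwedge_la_{\beta_l}(n_l)=0$. Below $z_i$ this says that $a_\beta(n_i)$ is disjoint from $\bigwedge_{l\ne i}c_l$. Outside $z_i$, $a_\beta(n_i)$ agrees with $c_i$. So $a_\beta(n_i)\le r_i$. ∎

## 4. Proof of Theorem A

If $\lambda>2^{\aleph_1}$, first add $\lambda$ Cohen subsets of $\omega_1$ with countable conditions. Under CH this preserves cofinalities and adds no countable sequences of ordinals. It therefore preserves the hypotheses and $\aleph_0$-inaccessibility. So we may fix $X\subseteq2^{\omega_1}$ of size $\lambda$.

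Let $\mathcal Y$ be the algebra of subsets of $X$ generated by the sets $\{t\in X:t{\restriction}\delta\in Z\}$, where $\delta<\omega_1$ and $Z\subseteq2^\delta$ is countable. Then $|\mathcal Y|\le\aleph_1$. Any finitely many pairwise disjoint countable subsets of $X$ are contained in pairwise disjoint members of $\mathcal Y$: choose $\delta$ so that restriction to $\delta$ is injective on their union. Put
$$B=\{Y\mathbin\triangle x:Y\in\mathcal Y,\ x\in[X]^{\le\aleph_0}\}.$$
This is an algebra of sets, and $|B|=|\widehat B|=\lambda$.

**Lemma 4.1.** *$B$ has $(\mathrm I_\kappa)$ and $(\mathrm R_\kappa)$ for every $\aleph_0$-inaccessible $\kappa$.*

*Proof.* Given an array on $S$, write $a_\alpha(n)=Y_\alpha(n)\mathbin\triangle x_\alpha(n)$ and $D_\alpha=\bigcup_nx_\alpha(n)$. Thin out $S$ so that:

- $Y_\alpha(n)=Y(n)$ does not depend on $\alpha$;
- the $D_\alpha$ form a $\Delta$-system with root $D$, and $x_\alpha(n)\cap D=x(n)$ does not depend on $\alpha$;
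- the sets $D_\alpha\setminus D$ have injective enumerations $\langle t_\alpha(j):j<\ell\rangle$ of a fixed length $\ell\le\omega$;
- the truth values of $t_\alpha(j)\in Y(n)$ and $t_\alpha(j)\in x_\alpha(n)$ do not depend on $\alpha$.

A permutation $\rho$ of $S$ induces a permutation of $X$ that sends $t_\alpha(j)$ to $t_{\rho(\alpha)}(j)$ and fixes all other points. It carries $a_\alpha(n)$ onto $a_{\rho(\alpha)}(n)$. This proves $(\mathrm I_\kappa)$, and it makes (R1) automatic for subsets of $S$.

For $Y\in\mathcal Y$, let $S(Y)=\{\beta\in S:D_\beta\setminus D\subseteq Y\}$. Since $|\mathcal Y|<\kappa$, the union of the nonstationary sets $S(Y)$ is nonstationary. Given $k$, choose distinct $\gamma_0,\dots,\gamma_{k-1}\in S$ outside this union. Choose pairwise disjoint $z_i\in\mathcal Y$ with $D_{\gamma_i}\setminus D\subseteq z_i$.

Then each $S_i=S(z_i)$ is stationary. For $\beta\in S_i$, the set $a_\beta(n)$ agrees with $Y(n)\mathbin\triangle x(n)$ outside $z_i$. Lemma 3.2 gives (R2). ∎

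Force with $Q(\widehat B)$. Theorem 3.1 gives the required instances of IP, and counting names gives $\mathfrak c\le\lambda$. Since $\mathfrak b^*\le\mathfrak c$, the next lemma completes the proof of Theorem A.

**Lemma 4.2.** *For each countable $x\subseteq X$ in $V$, let $h_x$ be the increasing enumeration of $e(X\setminus x)$. The family of all $h_x$ is unbounded, and each subfamily of size less than $\lambda$ is bounded.*

*Proof.* Given fewer than $\lambda$ of the sets $x$, choose $t\in X$ outside their union. The infinite set $e(\{t\})$ is almost contained in each corresponding $e(X\setminus x)$. If $u$ is its increasing enumeration, then $h_x(n)\le u(2n)$ for almost all $n$.

For unboundedness, let $\dot h$ be a $Q_J$-name for an element of $\omega^\omega$, where $J$ is a countable subalgebra of $\widehat B$. Choose representatives in $B^\omega$ of the elements of $J$. Choose a countable $x\subseteq X$ meeting every nonempty term of each representative. Then
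$$a\wedge x\ne0\quad\text{for every nonzero }a\in J.\tag{3}$$
In particular, $w=X\setminus x$ is not in $J$.

Suppose $p$ forces $h_x(n)\le\dot h(n)$ for all $n\ge m$. By Lemma 2.2(b), we may assume $w\in F_p\subseteq J\cup\{w\}$. Let $n=\max(m,n_p)$. Choose $r\le p|J$ in $Q_J$ forcing $\dot h(n)<n_r$.

Add a column $w$ to $r$, copying $p$ below $n_p$ and putting $0$ in the rows in $[n_p,n_r)$. By (3), the resulting condition extends $p$ as well as $r$. It forces $e(w)\cap n_r\subseteq n_p$, and hence $h_x(n)\ge n_r>\dot h(n)$. This is a contradiction. ∎

Under GCH, the only regular $\kappa\ge\aleph_2$ not covered by Theorem A are the successors of singular cardinals of countable cofinality. If such a $\kappa$ exceeds $\mathfrak c$, then $\mathrm{IP}(\kappa,\aleph_1)$ holds trivially. Otherwise it is refutable in ZFC, by the next proposition. The proposition also shows that the corresponding restriction in [BF, Corollary 4.8] is necessary.

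**Proposition 4.3.** *If $\operatorname{cf}\nu=\omega<\nu\le\mathfrak c$, then $\mathrm{IP}(\nu^+,\nu)$ fails.*

*Proof.* By Shelah's scale theorem [Sh, Chapter II], there are regular cardinals $\nu_n$ increasing to $\nu$ and a sequence $\langle h_\alpha:\alpha<\nu^+\rangle$ that is strictly increasing and cofinal in $\prod_n\nu_n$ modulo finite. Identify $\nu$ with a set of reals, and let $f(\alpha)$ code the sequence $h_\alpha$. Let $g(x,y)$ code the longest common initial segment of the sequences coded by $x$ and $y$. Let $g$ be constant on tuples of other lengths.

On tuples from the range of $f$, the function $g$ takes at most $\nu$ values. Since $f$ is injective, (i1) fails.

Suppose $S$ witnesses (i0). Then the set $U$ of finite sequences that are initial segments of at least two $h_\alpha$, $\alpha\in S$, has size less than $\nu$. For all but $\nu$ many $\alpha\in S$, every finite initial segment of $h_\alpha$ lies in $U$. These $h_\alpha$ are bounded by $n\mapsto\sup\{s(n):s\in U,\ n<|s|\}$, whose value is below $\nu_n$ for large $n$. But any $\nu^+$ members of the scale are cofinal, a contradiction. ∎

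## 5. Proof of Theorem B

Here $\kappa=\mu^+$ is $\aleph_0$-inaccessible. Since $\mu^{<\mu}=\mu$, Specker's construction [Sp] gives a normal special $\kappa$-Aronszajn tree $T$. We use the following properties:

- $T$ has height $\kappa$, a single root, and levels of size at most $\mu$;
- nodes of limit height are determined by their predecessors;
- $T$ is partitioned into $\mu$ antichains.

Any two nodes $s,t$ have a greatest common lower bound $s\wedge t$. Write $t{\restriction}\nu$ for the predecessor of $t$ on level $\nu$. Let $B$ be the algebra of subsets of $T$ generated by the sets
$$L(t)=\{s:s\le t\},\qquad U(t)=\{s:s\ge t\}.$$

**Lemma 5.1.** *$B$ has $(\mathrm R_\kappa)$.*

*Proof.* We may add coordinates to a given array and thin out its index set $S$. So assume there are nodes $t_\alpha(j)$, $j<\omega$, such that $a_\alpha$ lists all Boolean combinations of the sets $L(t_\alpha(j))$ and $U(t_\alpha(j))$, according to one fixed list of terms. Assume also that $H=\{j:\operatorname{ht}t_\alpha(j)\ge\alpha\}$ does not depend on $\alpha$. For $j\in H$ put $b_\alpha(j)=t_\alpha(j){\restriction}\alpha$.

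Since $\operatorname{cf}\alpha>\omega$, there is $\gamma<\alpha$ above the heights of all $t_\alpha(j)$, $j\notin H$, such that distinct nodes $b_\alpha(j)$ have distinct restrictions to $\gamma$. By Fodor's lemma and $\mu^{\aleph_0}=\mu$, thin out $S$ so that the following do not depend on $\alpha$:

- the ordinal $\gamma$ and the nodes $t_\alpha(j)$ for $j\notin H$;
- for each $j\in H$, the node $b_\alpha(j){\restriction}\gamma$ and the antichain containing $b_\alpha(j)$.

For distinct $\alpha,\beta\in S$ and $j,j'\in H$, the nodes $b_\alpha(j)$ and $b_\beta(j')$ are incomparable. This is clear if their restrictions to $\gamma$ differ. Otherwise $b_\beta(j')=b_\beta(j)$, which lies in the same antichain as $b_\alpha(j)$.

For $\gamma\le\nu<\alpha$, define
$$K_\nu(\alpha)=\Big(\langle b_\alpha(j){\restriction}\nu:j\in H\rangle,\ \{(n,j)\in\omega\times H:a_\alpha(n)\cap U(b_\alpha(j){\restriction}\nu)\ne\emptyset\}\Big).$$
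The function $K_\nu$ takes at most $\mu$ values, so the union $N_\nu$ of its nonstationary fibers is nonstationary. Let $S'$ be $S$ minus the diagonal union of the sets $N_\nu$.

Let $\bar\alpha\in((S'))^k$. Choose $\nu_i\in[\gamma,\alpha_i)$ above the heights of all the nodes $b_{\alpha_i}(j)\wedge b_{\alpha_l}(j')$ with $l\ne i$. Put $w_{ij}=b_{\alpha_i}(j){\restriction}\nu_i$. For $l\ne i$, the nodes $w_{ij}$ and $w_{lj'}$ are incomparable. So the sets $W_i=\bigcup_{j\in H}U(w_{ij})$ are pairwise disjoint. Let $S_i$ be the fiber of $K_{\nu_i}$ containing $\alpha_i$; it is stationary.

We have the following two facts.

(a) If $\beta\in S_i$, then $a_\beta(n)$ and $a_{\alpha_i}(n)$ agree outside a finite union of cones $U(w_{ij})$, and this union depends only on $i$ and $n$.

(b) If $l\ne i$ and $\beta\in S_l$, then $a_\beta(n)$ either contains $U(w_{ij})$ or is disjoint from it.

It suffices to check them for generators. For (a), if $j\in H$, then both $t_\beta(j)$ and $t_{\alpha_i}(j)$ lie above $w_{ij}$; the other generators do not depend on $\beta$. For (b), a generator with index $j'\in H$ consists of nodes comparable with $w_{lj'}$, so it misses $U(w_{ij})$. The other generators come from nodes of height less than $\gamma\le\nu_i$.

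For $\bar\beta\in((S_0,\dots,S_{k-1}))$, compare $\bigcap_la_{\beta_l}(n_l)$ with $\bigcap_la_{\alpha_l}(n_l)$. By (a), they agree outside $\bigcup_iW_i$. On a cone $U(w_{ij})$, the corresponding factors with $l\ne i$ agree by (a), and each is full or empty by (b). By the definition of $K_{\nu_i}$, either both $i$-th factors meet the cone or neither does. So one intersection is empty exactly when the other is.

By disjunctive normal form, this gives (R1). Fact (a) and Lemma 3.2 give (R2). ∎

By Theorem 3.1, $Q(\widehat B)$ forces $\mathrm{HP}(\kappa)$. Work in the extension. Choose $t_\alpha$ on level $\alpha$, and put $f(\alpha)=e(L(t_\alpha))$. Let $g(x,y)=x\cap y$, and let $g$ be constant on tuples of other lengths. Then $f$ is injective, and
$$g(f(\alpha),f(\beta))=^*e(L(t_\alpha\wedge t_\beta)).\tag{4}$$

*(i0) fails.* Let $S$ be stationary and $\nu<\kappa$. Two of the nodes $t_\alpha$, $\alpha\in S\setminus\nu$, have the same restriction to $\nu$. So the meets $t_\alpha\wedge t_\beta$, for distinct $\alpha,\beta\in S$, have unbounded heights. By (4), $g$ takes $\kappa$ values on $((f[S]))^2$.

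*(i1) fails.* Only $k=2$ needs attention. Given stationary $S_0,S_1$, let $T^i$ be the set of nodes lying below $t_\alpha$ for $\kappa$ many $\alpha\in S_i$. Each $T^i$ meets every level. As $T$ is still a union of $\mu$ antichains, $T^0$ contains two incomparable nodes. Choose $v\in T^1$ higher than both. It is incomparable with one of them, say $u$.

Whenever $t_\alpha\ge u$ and $t_\beta\ge v$, we have $t_\alpha\wedge t_\beta=u\wedge v$. By (4), such pairs receive only countably many values. There are $\kappa$ pairwise disjoint such pairs in $S_0\times S_1$, so two of them receive the same value. This proves Theorem B. ∎

## 6. Proof of Theorem C

Like the model of [JK], ours is obtained from a finite support product of $\aleph_2$ posets of size $\aleph_1$. The factors use coding by ladder-system uniformization, an idea going back to Devlin and Shelah [DS].

Work in $V=L$. Let $\Lambda$ be the set of nonzero countable limit ordinals. For $\delta\in\Lambda$, take the $<_L$-least sequence $\langle C_{\delta+n}:n<\omega\rangle$ of pairwise disjoint cofinal subsets of $\delta$, each of order type $\omega$ and consisting of successor ordinals. The sets $C_i$, $\omega\le i<\omega_1$, are pairwise almost disjoint. Their sequence is definable over $H(\aleph_1)$ in every extension that preserves $\omega_1$.

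For $x\subseteq\omega$, define $z_x:\omega_1\to2$ recursively. On $\omega$ it is the characteristic function of $x$. For $i\ge\omega$, put $z_x(i)=1$ exactly when $z_x(j)=1$ for almost all $j\in C_i$. Let $A(x)=\{\delta\in\Lambda:z_x(\delta)=1\}$. The relation
$$x\prec y\iff A(x)\setminus A(y)\text{ is countable and }A(y)\setminus A(x)\text{ is uncountable}$$
is projective in every such extension.

For $A\subseteq\Lambda$, let $P_A$ consist of the partial functions $p$ from $\omega_1$ to $2$ such that, for some finite sets $F\subseteq\omega_1$ and $H(p)\subseteq F\setminus\omega$:

- $\operatorname{dom}p=F\cup\bigcup_{i\in H(p)}C_i$;
- for $i\in H(p)$, we have $p(j)=p(i)$ for almost all $j\in C_i$;
- for $\delta\in\Lambda\cap\operatorname{dom}p$, we have $p(\delta)=1$ exactly when $\delta\in A$.

The order is reverse inclusion. By almost disjointness, $p$ determines $H(p)$. Two conditions are compatible exactly when they agree on their common domain.

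Any $i$ can be added to the domain of a condition. Any $i\ge\omega$ outside $H(p)$ can then be added to $H(p)$, because $C_i\cap\operatorname{dom}p$ is finite. So the generic function equals $z_x$ for a real $x$ with $A(x)=A$.

Fix a sequence $\langle A_\alpha:\alpha<\omega_2\rangle$ of subsets of $\Lambda$ that is strictly increasing modulo countable sets. To get one, take an $\omega_2$-sequence in $\omega_1^{\omega_1}$ that is strictly increasing modulo countable sets, and transfer the regions under the graphs to $\Lambda$ by a bijection.

Let $P$ be the finite support product of the $P_{A_\alpha}$. We regard its conditions as partial functions on $\omega_2\times\omega_1$, and $H(p)$ as a finite subset of $\omega_2\times\omega_1$. Only countably many $C_i$ meet a given $\delta<\omega_1$ in an infinite set. Hence
$$\{p{\restriction}(D\times\delta):p\in P\}\text{ is countable whenever }D\subseteq\omega_2\text{ is countable and }\delta<\omega_1.\tag{5}$$

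**$P$ is ccc.** Suppose $\mathcal A$ is an uncountable antichain. We may assume that the sets $H(p)$, $p\in\mathcal A$, form a $\Delta$-system. Take a countable elementary submodel $M$ of a large $H(\theta)$ containing all these objects. Put $D=M\cap\omega_2$ and $\delta=M\cap\omega_1$.

The root is contained in $M$, so we can choose $p\in\mathcal A\setminus M$ with $H(p)$ disjoint from the countable set $D\times[\delta,\delta+\omega)$. Let $p'=p{\restriction}(D\times\delta)$. Its domain consists of a finite set and finitely many sets $\{\alpha\}\times C_i$ with $(\alpha,i)\in M$, on each of which $p'$ is almost constant. So $p'\in M$.

By elementarity, some $q\in\mathcal A\cap M$ extends $p'$. Since $\operatorname{dom}q\subseteq D\times\delta$, the distinct conditions $p$ and $q$ are compatible, a contradiction.

Let $G$ be $P$-generic. The relation $\prec$ orders the generic reals in type $\omega_2$, and counting names gives $\mathfrak c\le\aleph_2$. Thus $\mathfrak{do}=\mathfrak c=\aleph_2$.

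**WFN holds.** Let $G_\alpha$ be the restriction of $G$ to the first $\alpha$ factors, and put $B_\alpha=\mathcal P(\omega)\cap V[G_\alpha]$. Each $B_\alpha$, $\alpha<\omega_2$, has size $\aleph_1$, and their union is $\mathcal P(\omega)$.

*Claim.* For every $x\subseteq\omega$ and $\alpha<\omega_2$, the set $\{a\in B_\alpha:a\subseteq x\}$ has a countable cofinal subset.

In $V[G_\alpha]$ the product of the remaining factors is ccc. Let $\dot x$ be a name for $x$ in that product. For each $n$, choose an antichain $\mathcal A_n$ that is maximal among the conditions forcing $n\notin\dot x$. All these conditions have domain inside one countable set $D\times\delta\in V$. The set
$$x_p=\{n:p\Vdash n\in\dot x\}=\{n:p\text{ is incompatible with every member of }\mathcal A_n\}$$
belongs to $B_\alpha$ and depends only on $p{\restriction}(D\times\delta)$. By (5), there are only countably many sets $x_p$. Those with $p$ in the generic filter are contained in $x$, and every $a\in B_\alpha$ with $a\subseteq x$ is contained in one of them. This proves the claim.

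We finish with the filtration argument of [FKS]. For $0<\alpha<\omega_2$, the algebra $B_{<\alpha}=\bigcup_{\beta<\alpha}B_\beta$ is either some $B_\beta$ or a countable union of such algebras. So the claim holds for it too. By complementation, the dual claim holds for supersets of $x$.

For $x\in B_\alpha\setminus B_{<\alpha}$, choose a countable $K(x)\subseteq B_{<\alpha}$ containing a set cofinal below $x$ and a set coinitial above $x$. Take $K(x)=\emptyset$ if $\alpha=0$. Well-order each layer $B_\alpha\setminus B_{<\alpha}$ in type at most $\omega_1$. Define recursively
$$\Phi(x)=\{x\}\cup\{\text{predecessors of }x\text{ in its layer}\}\cup\bigcup_{y\in K(x)}\Phi(y).$$
Each $\Phi(x)$ is countable.

Let $x\subseteq y$. We find an interpolant by induction on the higher of their two layers. If the layers coincide, one of $x,y$ belongs to $\Phi(x)\cap\Phi(y)$. If $y$ lies in the higher layer, choose $y'\in K(y)$ with $x\subseteq y'\subseteq y$, and apply the induction hypothesis to $x$ and $y'$. The remaining case is symmetric. So $\Phi$ witnesses WFN. ∎

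## 7. Proof of Theorem D

A statement of the following kind is mentioned without proof in [BF, §8].

**Lemma 7.1.** *Under CH, a ccc finite support product of copies of one poset of size at most $\aleph_1$ forces $\mathfrak b^*=\aleph_1$.*

*Proof.* We may assume that the index set is uncountable. Let $X$ be unbounded in $V[G]$. By closing off under names for witnesses in $\omega_1$ steps, find a ground-model set $J$ of $\aleph_1$ indices such that $Y=X\cap V[G_J]$ has no bound in $V[G_J]$. Since $|Y|\le\aleph_1$, it suffices to show that $Y$ is unbounded in $V[G]$.

Suppose $h$ bounds $Y$. Then $h\in V[G_{R\cup D}]$ for countable ground-model sets $R\subseteq J$ and $D$ disjoint from $J$. In $V[G_R]$, take a name $\dot h$ for $h$ in the subproduct $P_D$. For $q\in P_D$, let $h_q(n)$ be the least value that some extension of $q$ forces $\dot h(n)$ to take. This function is the same whether computed in $V[G_R]$ or in $V[G_J]$. For every $y\in Y$, some $q$ forces over $V[G_J]$ that $\dot h$ dominates $y$ from a fixed point on. Then $y\le^*h_q$.

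In $V$, choose pairwise disjoint copies $D_j\subseteq J\setminus R$ of $D$, for $j<\omega$. Let $H_j$ be the $V[G_R]$-generic filter on $P_D$ copied from $G_{D_j}$. By density, every $q\in P_D$ belongs to some $H_j$, and then $h_q\le\dot h^{H_j}$. The sequence $\langle\dot h^{H_j}:j<\omega\rangle$ lies in $V[G_J]$, so it has a bound there. That function bounds $Y$, a contradiction. ∎

*Proof of D(a).* Force with the finite support product of $\omega_2$ copies of the ground model's Hechler forcing. A Hechler condition $(s,u)$ says that the generic real extends $s$ and is at least $u$ from $|s|$ on.

By [BF, Corollary 4.8(c)], quoted as result 1 in the introduction, $\mathrm{IP}(\aleph_2,\aleph_1)$ holds. Lemma 7.1 gives $\mathfrak b^*=\aleph_1$. Cohen reals are added over every proper initial subproduct, so $\mathfrak d=\aleph_2$.

Suppose $\Phi$ witnesses WFN for $\mathcal P(\omega\times\omega)$. Choose $\delta<\omega_2$ such that $\mathcal P(\omega\times\omega)\cap V[G_\delta]$ is closed under $\Phi$. Let $d$ be the Hechler real at coordinate $\delta$. For $y\in\omega^\omega$, put $[y]=\{(n,m):m\le y(n)\}$.

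If $r\in V[G_\delta]$ and $r\subseteq[d]$, then some $(s,u)$ forces this over $V[G_\delta]$. Hence $r\subseteq[y_r]$ for the ground-model function $y_r=s\cup u{\restriction}[|s|,\omega)$.

Every $y\in\omega^\omega\cap V$ has a finite modification $y'\le d$. There is then $r\in\Phi([y'])\cap\Phi([d])$ with $[y']\subseteq r\subseteq[d]$, and this $r$ lies in $V[G_\delta]$. So countably many of the functions $y_r$ dominate $\omega^\omega\cap V$. By the ccc, they are covered by a countable set in $V$, which is impossible. ∎

Principle (A) of [BF, §6] asserts that there are $A\subseteq\omega_2\times\omega_2$ and a family $\mathcal F$ of pairs of involutions of $\omega_2$ with the following properties.

1. $(\alpha,\beta)\in A$ whenever $\beta<\alpha$.
2. For every countable $C\subseteq\omega_2$, some $X\in[\omega_2]^{\aleph_2}$ satisfies $(C\times X)\cap A=\emptyset$.
3. For $(\phi,\psi)\in\mathcal F$, we have $(\alpha,\beta)\in A$ exactly when $(\phi(\alpha),\psi(\beta))\in A$.
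4. Given a stationary $S\subseteq E_{\omega_2}$ and sets $A_\zeta,B_\zeta\in[\omega_2]^{\aleph_0}$ for $\zeta\in S$, there is a stationary $T\subseteq S$ as follows. For any $2n$ distinct elements $\zeta_i,\eta_i$ ($i<n$) of $T$, there is $(\phi,\psi)\in\mathcal F$ such that $\phi$ maps each $A_{\zeta_i}$ onto $A_{\eta_i}$ and $\psi$ maps each $B_{\zeta_i}$ onto $B_{\eta_i}$, preserving order.

*Proof of D(b).* By CH, list $[\omega_2]^{\le\aleph_0}$ as $\langle x_\beta:\beta<\omega_2\rangle$, with $x_\beta\subseteq\beta$ and with each set occurring $\aleph_2$ times. Put $A=\{(\alpha,\beta):\alpha\notin x_\beta\}$. Let $\mathcal F$ consist of all pairs of involutions $(\phi,\psi)$ such that $x_{\psi(\beta)}=\phi[x_\beta]$ for every $\beta$. Properties 1–3 are immediate.

For property 4, put $A'_\zeta=A_\zeta\cup\bigcup_{\beta\in B_\zeta}x_\beta$. Using CH, thin out $S$ to $T$ so that the sets $A'_\zeta$ and the sets $B_\zeta$ form $\Delta$-systems of constant order types. Arrange also that the order isomorphisms $A'_\zeta\to A'_\eta$ and $B_\zeta\to B_\eta$ fix the roots pointwise, carry $A_\zeta$ onto $A_\eta$, and preserve the relation $\alpha\in x_\beta$.

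Given distinct $\zeta_i,\eta_i\in T$, let $\phi$ exchange each $A'_{\zeta_i}$ with $A'_{\eta_i}$ by the order isomorphism and fix all other points. Define $\psi$ in the same way on the countable set $W=\bigcup_i(B_{\zeta_i}\cup B_{\eta_i})$. Then $x_{\psi(\beta)}=\phi[x_\beta]$ for $\beta\in W$.

Each set $I_x=\{\beta\notin W:x_\beta=x\}$ has size $\aleph_2$. If $\phi[x]=x$, let $\psi$ fix $I_x$ pointwise. Otherwise let $\psi$ exchange $I_x$ and $I_{\phi[x]}$ by a bijection and its inverse. Then $(\phi,\psi)\in\mathcal F$ is as required. ∎

## References

[BF] J. Brendle and S. Fuchino, *Coloring ordinals by reals*, Fund. Math. 196 (2007); arXiv:0704.1884.

[BFZ] J. Baumgartner, R. Frankiewicz and P. Zbierski, *Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$*, Fund. Math. 136 (1990).

[BL] J. Brendle and T. LaBerge, *Forcing tightness in products of fans*, Fund. Math. 150 (1996), 211–226.

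[DS] K. Devlin and S. Shelah, *A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$*, Israel J. Math. 29 (1978).

[EKY] K. Eda, M. Kada and Y. Yuasa, *The tightness about sequential fans and combinatorial properties*, J. Math. Soc. Japan 49 (1997).

[F] I. Farah, *Embedding partially ordered sets into ${}^\omega\omega$*, Fund. Math. 151 (1996), 53–95.

[FGS] S. Fuchino, S. Geschke and L. Soukup, *On the weak Freese–Nation property of $\mathcal P(\omega)$*, Arch. Math. Logic 40 (2001), 425–435.

[FKS] S. Fuchino, S. Koppelberg and S. Shelah, *Partial orderings with the weak Freese–Nation property*, Ann. Pure Appl. Logic 80 (1996), 35–54.

[GS] M. Golshani and S. Shelah, *On $C^s_n(\kappa)$ and the Juhász–Kunen question*, arXiv:1709.06249.

[JK] I. Juhász and K. Kunen, *The power set of $\omega$, elementary submodels and weakenings of CH*, Fund. Math. 170 (2001), 257–265.

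[JO] B. Jónsson and P. Olin, *Almost direct products and saturation*, Compositio Math. 20 (1968).

[JSS] I. Juhász, L. Soukup and Z. Szentmiklóssy, *Combinatorial principles from adding Cohen reals*, Logic Colloquium '95; arXiv:math/9605211.

[Sh] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[Sp] E. Specker, *Sur un problème de Sikorski*, Colloq. Math. 2 (1949).
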